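\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\laa}{\langle\!\langle}
\newcommand{\raa}{\rangle\!\rangle}
\newcommand{\red}{\mathrm{r}}
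\newcommand{\uni}{\mathrm{u}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Morita equivalence without freeness]{Morita equivalence for weakly proper\\ Fell bundles without freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferraro proved that the exotic cross sectional C*-algebras of a weakly proper Fell bundle are Morita equivalent to its exotic fixed point algebras when the underlying proper partial action is free.
We replace freeness by conditions which, under countability assumptions, are necessary and sufficient for his bimodule to be an equivalence.
They concern the isotropy groups of prime ideals.
For discrete groups, and for type I unit fibres, they become a comparison of representations of the compact stabilizers.
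For a global proper action, the answer is independent of the norm for all bundles exactly when the stabilizers generate an amenable group, and it is given by Ellwood's condition exactly when they generate a compact group.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let a locally compact Hausdorff (LCH) group $G$ act properly on a LCH space $X$.
Then $C_c(X)$ completes to a Hilbert bimodule between $C_0(X/G)$ and $C_0(X)\rtimes G$, which is an equivalence bimodule if and only if the action is free.
Sufficiency goes back to Green \cite{Gr77}; for necessity see Marelli and Raeburn \cite{MR09}.

Rieffel \cite{Ri90} built such a bimodule for proper actions on C*-algebras, and called an action \emph{saturated} when it is full over the reduced crossed product.
An action on $A$ is saturated if there is an equivariant non degenerate map $C_0(X)\to M(A)$ with $X$ free and proper \cite{Ri04,HRW05}.
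Buss and Echterhoff \cite{BE14} extended this to full and exotic crossed products, and pointed out that freeness is no longer necessary.

Ferraro \cite{Fe20} carried the theory over to Fell bundles.
To a bundle $\cB$ which is weakly proper with respect to a proper partial action $\sigma$, and to an exotic norm $\mu$, he attaches a Hilbert $C^*_\mu(\cB)$-module $E^\mu_\cB$ and a fixed point algebra $\bF^\mu_\cB$.
His main result \cite[Theorem 3.23]{Fe20} assumes that $\sigma$ is free and has two conclusions.
The span $I_\cB$ of the inner products is dense in $C_c(\cB)$ for the inductive limit topology, and hence every $E^\mu_\cB$ is an $\bF^\mu_\cB$--$C^*_\mu(\cB)$-equivalence bimodule.

Without freeness, the criteria we know of concern commutative algebras \cite{MR09,EE11} or compact groups.
For compact groups, saturation is equivalent to Ellwood's freeness condition \cite{El00}, by work of Wahl \cite{Wa10} and of De Commer and Yamashita \cite{DY13}.
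It holds when a compact Lie group acts freely on the primitive ideal space of a type I algebra, see \cite{Ph09}.
We also mention that Ewert \cite{Ew20} studied how saturation passes to ideals and quotients, and that Echterhoff and Williams \cite{EW14} described crossed products by strictly proper actions on continuous trace algebras through their stabilizers.

We determine when each of Ferraro's two conclusions holds.
We first show that $\cB$ is always the restriction to an ideal of a weakly proper action on a C*-algebra $A$, over the enveloping space $Y$ of $\sigma$.
A prime ideal $P$ of $A$ has an isotropy group $G_P$ and a support $Y_P\subset Y$.
The compact groups $G_P\cap G_y$, $y\in Y_P$, generate a closed subgroup $N_P$.
Our main result, Theorem~\ref{thm:local}, says that $I_\cB$ is dense if and only if the same is true for each action of $N_P$ on $A/P$.
It also says, for every $\mu$, that $E^\mu_\cB$ is an equivalence bimodule if and only if each action of $G_P$ on $A/P$ is saturated for a norm determined by $\mu$.

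In particular, both conclusions hold as soon as each $G_P$ acts freely on \emph{some} non empty open subset of $Y_P$.
For a Lie group and a simple unit fibre, a single free orbit in the support is enough.
For Kasparov proper bundles, both conclusions are equivalent to Ellwood's condition for the actions of the stabilizers on the fibres.
If $G$ is discrete, or if the unit fibre is of type I, we solve the local problem too (Theorem~\ref{thm:explicit}).
The only obstructions are projective representations of isotropy groups that omit a prescribed set of representations of the stabilizers.
Unitary ones obstruct the Morita equivalence, and arbitrary ones obstruct density.

These criteria cannot be simplified much.
Let $N_\sigma$ be the closed subgroup generated by all the stabilizers.
For a global action $\sigma$, Ellwood's condition decides the question for all bundles if and only if $N_\sigma$ is compact.
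The answer is independent of $\mu$ for all bundles if and only if $N_\sigma$ is amenable (Corollary~\ref{cor:global} and Theorem~\ref{thm:sharp}).
Moreover, density is strictly stronger than having an equivalence for every $\mu$ (Example~\ref{exa:sl2}).

Ferraro's theorem is the case $N_\sigma=\{e\}$ of Corollary~\ref{cor:global}.
That corollary, the Kasparov proper case and the Morita criterion for discrete groups need no countability assumption.
The general density criterion and its consequences are proved for $\sigma$-compact groups.
The general Morita criterion and the type I case are proved for separable systems, because we use the Gootman--Rosenberg Theorem.
We do not solve the local problem explicitly when the group is not discrete and the unit fibre is not of type I.

Section~\ref{sec:spaces} contains two lemmas on proper actions on spaces.
In Section~\ref{sec:bundles} we construct the enveloping action and study the passage to subgroups.
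The criteria and the examples are in Section~\ref{sec:main}.

\section{Proper actions on LCH spaces}\label{sec:spaces}

Representations of C*-algebras are non degenerate, ideals of C*-algebras are closed, inner products are linear in the second variable, and $[\ \cdot\ ]$ denotes closed linear span.
The inductive limit topology is the locally convex one.
By \cite[II 14.6]{FD88}, a $C_c(G)$-submodule of $C_c(G,A)$ is dense in this topology if its values at each point are dense in $A$.
For crossed products and induced representations we refer to \cite{Wi07}.

In this section $G$ acts properly on a LCH space $Y$, and $\theta_t(f)(y)=f(t^{-1}y)$.
The stabilizers $G_y$ are compact and carry their Haar probability measures.

\begin{lemma}\label{lem:SW}
Let $f\in C_c(Y)$ and $\psi\in C(G)$ satisfy $\psi(kt)=\psi(t)$ for all $t\in G$, $y\in\supp f$ and $k\in G_y$.
Then for every $\varepsilon>0$ there are finitely many $g_i,h_i\in C_c(Y)$ such that
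\[
 \sup_{t\in G}\Big\| f\theta_t(f)\Big(\psi(t)-\sum_i \overline{g_i}\,\theta_t(h_i)\Big)\Big\|_\infty<\varepsilon .
\]
\end{lemma}
\begin{proof}
The set $\Gamma=\{(t,y)\colon y,t^{-1}y\in\supp f\}$ is compact by properness.
Define $q\colon\Gamma\to Y\times Y$ by $q(t,y)=(y,t^{-1}y)$.
If $q(t,y)=q(t',y')$, then $y'=y$ and $t'\in G_yt$.
So $(t,y)\mapsto\psi(t)$ factors through a continuous function on the compact set $q(\Gamma)$.
By the Stone--Weierstrass Theorem, this function is a uniform limit of sums $\sum_i\overline{g_i}\otimes h_i$.
\end{proof}

A \emph{type} is a pair $(y,\tau)$, where $y\in Y$ and $\tau$ is an irreducible unitary representation of $G_y$ on a space $V_\tau$.
It gives a covariant representation $\Lambda_{y,\tau}$ of $(C_0(Y),G)$ on
\[
 \{\Xi\in L^2(G,V_\tau)\colon \Xi(\,\cdot\,k)=\tau_k^{-1}\Xi(\,\cdot\,)\text{ for all }k\in G_y\},
\]
where $G$ acts by left translation $\lambda$ and $f\in C_0(Y)$ multiplies by $s\mapsto f(sy)$.
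Every irreducible representation of $C_0(Y)\rtimes G$ is of this form \cite{EE11}.
Thus a covariant representation $(\kappa,W)$ is weakly equivalent to the family of those $\Lambda_{y,\tau}$ that it weakly contains.
We call the corresponding pairs the \emph{types of} $(\kappa,W)$.

\begin{definition}
Let $S$ be a set of types.
A continuous representation $v$ of $G$ on a Fr\'echet space \emph{avoids} $S$ if, for all $(y,\tau)\in S$, the representation $\tau$ does not occur in $v|_{G_y}$.
This means that $\int_{G_y}\overline{c(k)}v_k\,dk=0$ for every matrix coefficient $c$ of $\tau$.
\end{definition}

\begin{lemma}\label{lem:types}
Let $(\kappa,W)$ be a covariant representation on $\cH$ which is weakly equivalent to $\{\Lambda_{y,\tau}\colon (y,\tau)\in S\}$, and put $\cH_c=\kappa(C_c(Y))\cH$.
For $m\in C(G)$ the following are equivalent:
\begin{enumerate}
 \item $\int_G\Delta(t)^{-1/2}\,\overline{m(t)}\,\langle\xi,W_t\eta\rangle\,dt=0$ for all $\xi,\eta\in\cH_c$.
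 \item $\int_{G_y}\overline{m(skr)}\,\tau_k\,dk=0$ for all $s,r\in G$ and $(y,\tau)\in S$.
\end{enumerate}
In particular, $v$ avoids $S$ if and only if all its matrix coefficients satisfy (1).
\end{lemma}
\begin{proof}
Condition (1) says that $\kappa\rtimes W$ kills the elements $t\mapsto\Delta(t)^{-1/2}\overline{m(t)}\,\overline f\theta_t(g)$ of $C_c(G,C_0(Y))$, for $f,g\in C_c(Y)$.
So we may assume that $(\kappa,W)$ is a single $\Lambda_{y,\tau}$.
The vectors $\Xi_{\zeta,u}(s)=\int_{G_y}\zeta(sk)\tau_ku\,dk$, with $\zeta\in C_c(G)$ and $u\in V_\tau$, span a dense subspace of $\cH_c$ which is stable under $C_c(Y)$.
Hence it suffices to test (1) on them.
The substitution $t=sr^{-1}$ gives
\begin{multline*}
 \int_G\Delta(t)^{-1/2}\overline{m(t)}\langle\Xi_{\zeta,u},\lambda_t\Xi_{\zeta',u'}\rangle\,dt\\
 =\iint\Delta(sr)^{-1/2}\,\overline{m(sr^{-1})}\,\langle\Xi_{\zeta,u}(s),\Xi_{\zeta',u'}(r)\rangle\,ds\,dr\\
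 =\iint\Delta(sr)^{-1/2}\,\overline{\zeta(s)}\zeta'(r)\int_{G_y}\overline{m(skr^{-1})}\langle u,\tau_ku'\rangle\,dk\,ds\,dr.
\end{multline*}
This vanishes for all $\zeta,\zeta',u,u'$ if and only if (2) holds.
Finally, $v$ avoids $S$ exactly when all its matrix coefficients satisfy (2).
\end{proof}

\begin{remark}\label{rem:smooth}
Suppose a complex Radon measure $\nu$ annihilates the functions $t\mapsto\langle\xi,W_t\eta\rangle$, $\xi,\eta\in\cH_c$.
These are permuted by right translations.
So for $\zeta\in C_c(G)$ and $(\nu*\zeta)(t)=\int\zeta(s^{-1}t)\,d\nu(s)$, the function $m=\Delta^{1/2}\,\overline{\nu*\zeta}$ satisfies (1).
If $\nu\neq0$, then $m\ne 0$ for some $\zeta$.
\end{remark}

\section{Weakly proper Fell bundles and their enveloping actions}\label{sec:bundles}

We recall the setting of \cite{Fe20}.
A proper partial action $\sigma$ of $G$ on $X$ is the restriction of a proper action on a LCH space $Y$ to an open subset $X$ with $GX=Y$ \cite[Proposition 1.10]{Fe20}.
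Its domains are $X_t=X\cap tX$, and its semidirect product bundle is $\cA_\sigma=\{C_0(X_t)\delta_t\}_{t\in G}$.
A Fell bundle $\cB=\{B_t\}_{t\in G}$ is \emph{weakly proper} with respect to $\sigma$ if it comes with a continuous map $\cA_\sigma\times\cB\to\cB$, bilinear from $C_0(X_s)\delta_s\times B_t$ to $B_{st}$, such that
\[
 a\cdot(a'\cdot b)=(aa')\cdot b,\qquad (a\cdot b)^*b'=b^*(a^*\cdot b'),\qquad [C_0(X_t)\delta_e\cdot B_e]=[B_tB_t^*].
\]
Then $B_t=[C_0(X_t)\delta_t\cdot B_e]$ by \cite[Proposition 2.8]{Fe20}.
The formula $\phi(f)b=f\delta_e\cdot b$ defines a non degenerate map $\phi\colon C_0(X)\to M(B_e)$, which we extend to $C_0(Y)$.
The bundle is \emph{Kasparov proper} if $\phi$ is central.

Every element of $E^0_\cB=\phi(C_c(Y))B_e$ has the form $\phi(f)a$ with $f\in C_c(Y)\cap C_0(X)$ and $a\in B_e$.
In these terms, the $C_c(\cB)$-valued inner product is
\begin{equation}\label{equ:inner}
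 \laa\phi(f)a,\phi(g)b\raa_\cB(t)=\Delta(t)^{-1/2}a^*\big(\overline f\theta_t(g)\delta_t\cdot b\big).
\end{equation}
Let $I_\cB$ be the span of these sections.
An \emph{exotic norm} is a C*-norm $\mu$ on $C_c(\cB)$ between the reduced norm $\red$ and the universal norm $\uni$, both included.
The $\mu$-completion of $E^0_\cB$ is $E^\mu_\cB$, and $\bF^\mu_\cB=\bK(E^\mu_\cB)$.
So $E^\mu_\cB$ is an equivalence bimodule if and only if $I_\cB$ is $\mu$-dense.
When we just say that $I_\cB$ is \emph{dense}, we mean in the inductive limit topology of $C_c(\cB)$.

A \emph{weakly proper system} $(A,G)$ over $Y$ consists of an action $\alpha$ of $G$ on a C*-algebra $A$ and an equivariant non degenerate map $\phi\colon C_0(Y)\to M(A)$.
For $a,b\in A_c:=\phi(C_c(Y))A$ put
\[
 (a|b)(t)=a^*\alpha_t(b),\qquad \laa a,b\raa=\Delta^{-1/2}(a|b).
\]
Let $J(A,G)$ and $I(A,G)=\Delta^{-1/2}J(A,G)$ be the spans of these functions.
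The second is a two sided ideal of the convolution algebra $C_c(G,A)$ \cite[Section 2]{BE14}.
Nothing changes if we replace $Y$ by the \emph{support} of $\phi$, which is the closed invariant set where all functions in $\ker\phi$ vanish.
We write $(aFb)(t)=aF(t)\alpha_t(b)$ for $a,b\in M(A)$ and $F\in C_c(G,A)$.

We shall use the following result of Abadie and Mart\'i P\'erez \cite{Ab03,AM09}.
Let $B$ be an ideal of a $G$-algebra $A$ whose translates span a dense subspace.
Then the full and reduced cross sectional algebras of the bundle $\{[B\alpha_t(B)]\delta_t\}_{t\in G}$ are canonically full hereditary subalgebras of $A\rtimes G$ and $A\rtimes_\red G$.
The use of this fact to dilate representations also comes from \cite{Ab03}.

\begin{theorem}\label{thm:envelope}
Let $\cB$ be weakly proper with respect to $\sigma$.
There is a weakly proper system $(A,G)$ over $Y$ which contains $B_e$ as an ideal, with the same action of $C_0(Y)$, and such that
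\[
 B_e=[\phi(C_0(X))A],\qquad A=\Big[\bigcup_{t\in G}\alpha_t(B_e)\Big],\qquad \cB\cong\{[B_e\alpha_t(B_e)]\delta_t\}_{t\in G}.
\]
Under this isomorphism, $\laa\ ,\ \raa_\cB$ is the restriction of $\laa\ ,\ \raa$ to $E^0_\cB$.
\end{theorem}
\begin{proof}
Let $T$ be a non degenerate representation of $\cB$ on $V$ which is isometric on the fibres.
By \cite[Lemma 3.12]{Fe20} there is a non degenerate representation $\hat T$ of $\cA_\sigma$ with $\hat T_aT_b=T_{a\cdot b}$.
Induce $\hat T$ from the full hereditary subalgebra $C^*(\cA_\sigma)$ to $C_0(Y)\rtimes G$.
This gives a covariant representation $(\kappa,U)$ on a space $V'\supset V$ such that $V=[\kappa(C_0(X))V']$ and $\kappa(f)U_t=\hat T_{f\delta_t}\oplus0$ for $f\in C_0(X_t)$.
Extend $T$ by zero on $V^\perp$, identify $B_e$ with $B=T(B_e)$, and put $\alpha_t=\operatorname{Ad}U_t$.

We have $T(B_t)=[\kappa(C_0(X_t))U_tB]$ and $\alpha_t(B)=[\kappa(C_0(tX))\alpha_t(B)]$.
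Together with $B_t=[B_eB_t]$, this yields
\begin{equation}\label{equ:fibres}
 T(B_t)U_t^*=[\kappa(C_0(X))\alpha_t(B)]=[B\alpha_t(B)].
\end{equation}
On the other hand, $T(B_t)=T(B_{t^{-1}})^*=[B\kappa(C_0(X_t))]U_t\subset BU_t$.
Hence $B\alpha_t(B)\subset B$, and $A:=[\bigcup_t\alpha_t(B)]$ is a C*-algebra having $B$ as an ideal.
The algebra $\kappa(C_0(Y))$ acts non degenerately on every $\alpha_t(B)$, which defines $\phi$.
The identity $B=[\phi(C_0(X))A]$ follows from \eqref{equ:fibres}.

To see that $\alpha$ is continuous, take $f\in C_c(X)$ and $b\in B_e$.
For $t$ near $e$ we have $\theta_t(f)\in C_c(X_t)$, and $d_t=\theta_t(f)\delta_t\cdot b$ is a continuous local section of $\cB$.
So $\alpha_t(\kappa(f)bb^*\kappa(f)^*)=d_td_t^*$ is norm continuous at $e$.
The elements $\kappa(f)bb^*\kappa(f)^*$ and their translates span a dense subspace of $A$, so $\alpha$ is continuous.

By \eqref{equ:fibres}, the map $B_t\ni b\mapsto T_bU_t^*\delta_t$ is a fibrewise isometric bijection onto $\{[B\alpha_t(B)]\delta_t\}_{t\in G}$.
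It preserves products and adjoints, and by \eqref{equ:inner} it sends $\laa x,y\raa_\cB$ to $\laa x,y\raa$.
These are continuous sections whose values span a dense subspace of every fibre.
Hence the map is a homeomorphism \cite[II 13.16--13.17]{FD88}.
\end{proof}

From now on $\cB$ is a weakly proper Fell bundle and $(A,G)$ is this \emph{enveloping system}.
We view $C_c(\cB)$ inside $C_c(G,A)$.
Every weakly proper system is the enveloping system of its own semidirect product bundle, with $X=Y$, so results about $(A,G)$ apply to all such systems.
The ideals of a C*-algebra correspond bijectively to those of a full hereditary subalgebra.
Therefore every exotic norm $\mu$ on $C_c(\cB)$ extends to a unique exotic norm on $C_c(G,A)$, still denoted $\mu$.

\begin{definition}
A weakly proper system $(A,G)$ is \emph{$\mu$-saturated} if $I(A,G)$ is $\mu$-dense in $C_c(G,A)$.
It is \emph{strongly saturated} if $I(A,G)$, or equivalently $J(A,G)$, is dense in the inductive limit topology.
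It satisfies \emph{Ellwood's condition} if $J(A,G)$ is dense in $C_0(G,A)$.
\end{definition}

The word ``saturated'' is used in Rieffel's sense, and does not refer to saturated Fell bundles.
For a compact group, strong saturation is the same as Ellwood's condition and does not depend on $\phi$.

\begin{proposition}\label{prop:transfer}
The space $I_\cB$ is dense if and only if $(A,G)$ is strongly saturated.
The module $E^\mu_\cB$ is an equivalence bimodule if and only if $(A,G)$ is $\mu$-saturated.
\end{proposition}
\begin{proof}
The same argument works for both topologies.
For $b,c\in B_e$ the map $F\mapsto bFc$ is continuous from $C_c(G,A)$ to $C_c(\cB)$, and it sends $\laa x,y\raa$ to $\laa xb^*,yc\raa\in I_\cB$.
If $F\in C_c(\cB)$, then $uFu\to F$ along an approximate unit of $B_e$.
So density of $I(A,G)$ implies density of $I_\cB$.

Conversely, assume the closure of $I(A,G)$ contains $C_c(\cB)$.
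The map $F\mapsto\alpha_s(F(s^{-1}\cdot r))$ is a homeomorphism and sends $(x|y)$ to $(\alpha_s(x)|\alpha_r(y))$, so it preserves that closure.
Applying it to the functions $bFc$, we see that the closure contains $\alpha_s(b)F\alpha_r(c)$ for all $F\in C_c(G,A)$, $b,c\in B_e$ and $s,r\in G$.
It then contains $aFa'$ for all $a,a'\in A$, and hence every $F$.
\end{proof}

\subsection{Saturation and subgroups}

\begin{lemma}\label{lem:chain}
For any exotic norm $\mu$, each of the following properties implies the next: strong saturation, $\uni$-saturation, $\mu$-saturation, $\red$-saturation, Ellwood's condition.
\end{lemma}
\begin{proof}
Only the last implication needs a proof.
For $g,k\in C_c(G,A)$ we have $(g^**k)(t)=\int_G\alpha_s^{-1}(g(s)^*k(st))\,ds$.
Put $\|g\|_2=\|(g^**g)(e)\|^{1/2}$.
The Cauchy--Schwarz inequality gives $\|\Delta^{1/2}(g^**k)\|_\infty\le\|g\|_2\|k\|_2$, and so
\[
 \|\Delta^{1/2}(g^**F*h)\|_\infty\le\|g\|_2\|F\|_\red\|h\|_2 .
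\]
If the ideal $I(A,G)$ is $\red$-dense, the uniform closure of $J(A,G)$ therefore contains $\Delta^{1/2}(g^**F*h)$ for all $g,F,h\in C_c(G,A)$.
These functions are dense in $C_0(G,A)$.
\end{proof}

Let $H\subset G$ be a closed subgroup and $P$ an $H$-invariant ideal of $A$.
Then $(P,H)$ and $(A/P,H)$ are weakly proper systems over $Y$.
Define
\[
 \res\colon C_c(G,A)\to C_c(H,A/P),\qquad \res(F)(h)=\Delta_G(h)^{1/2}\Delta_H(h)^{-1/2}(F(h)+P).
\]
Given a representation $L$ of $(A/P)\rtimes H$, the induced representation $\Ind L$ of $A\rtimes G$ acts by convolution on vectors $g\otimes\xi$, $g\in C_c(G,A)$, with inner product
\[
 \langle g\otimes\xi,k\otimes\eta\rangle=\langle\xi,L(\res(g^**k))\eta\rangle .
\]
Let $\mu_{P,H}$ be the supremum of the seminorms $\|L(\cdot)\|$ over those $L$ for which $\Ind L$ is $\mu$-continuous.
Induction preserves direct sums and weak containment, so $L$ is $\mu_{P,H}$-continuous if and only if $\Ind L$ is $\mu$-continuous.
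Regular representations induce to regular representations, so $\mu_{P,H}$ is an exotic norm.
Clearly $\uni_{P,H}=\uni$.

\begin{lemma}\label{lem:sub}
The representation $\Ind L$ kills $I(A,G)$ if and only if $L$ kills $I(A/P,H)$.
If $(A,G)$ is $\mu$-saturated, then $(A/P,H)$ is $\mu_{P,H}$-saturated.
Strong saturation and Ellwood's condition also pass from $(A,G)$ to $(A/P,H)$.
\end{lemma}
\begin{proof}
The map $\res$ sends $I(A,G)$ onto $I(A/P,H)$.
Now $\Ind L$ kills $F$ if and only if $L(\res(g^**F*k))=0$ for all $g,k$.
The first claim follows because $I(A,G)$ is an ideal and $C_c(G,A)$ has an approximate unit for the inductive limit topology.
The second claim follows from the first.
For the last, note that $F\mapsto F|_H+P$ is continuous with dense range for both topologies, and that it sends $J(A,G)$ onto $J(A/P,H)$.
\end{proof}

\begin{lemma}\label{lem:module}
Let $f$ and $\psi$ be as in Lemma~\ref{lem:SW}, with $f$ real, and let $a,b\in A$ satisfy $\phi(f)a=a$ and $\phi(f)b=b$.
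Then $\psi\,(a|b)$ lies in the closure of $J(A,G)$ for the inductive limit topology.
\end{lemma}
\begin{proof}
We have $(\phi(g)a|\phi(h)b)(t)=a^*\phi\big(f\theta_t(f)\overline g\theta_t(h)\big)\alpha_t(b)$ for $g,h\in C_c(Y)$.
These functions are supported in a fixed compact set.
By Lemma~\ref{lem:SW}, their sums approximate $\psi\,(a|b)$ uniformly.
\end{proof}

By a \emph{weight} we mean a continuous function $\rho\colon G\to(0,\infty)$.

\begin{remark}\label{rem:weights}
If $(A,G)$ is strongly saturated, then $\rho J(A,G)$ is dense in $C_0(G,A)$ for every weight $\rho$.
The converse holds if $G$ is $\sigma$-compact.
Indeed, let $\omega$ be a continuous functional on $C_c(G,A)$ and $\{\psi_n\}_{n\ge1}\subset C_c(G)$ a locally finite partition of unity.
Choose $c_n>0$ with $|\omega(\psi_nF)|\le c_n\|\psi_nF\|_\infty$ for all $F$.
Then $|\omega(F)|\le\|\rho F\|_\infty$ for $\rho=\sum_n2^nc_n\psi_n$, and the Hahn--Banach Theorem applies.
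\end{remark}

\begin{proposition}\label{prop:normal}
Let $N$ be a closed normal subgroup of $G$ which contains $G_y$ for every $y$ in the support of $\phi$.
\begin{enumerate}
 \item If $G$ is $\sigma$-compact or $N$ is compact, then $(A,G)$ is strongly saturated if and only if $(A,N)$ is.
 \item $(A,G)$ is $\uni$-saturated if and only if $(A,N)$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
Both properties pass from $G$ to $N$ by Lemma~\ref{lem:sub}.
For the converses, replace $Y$ by the support of $\phi$.
By Lemma~\ref{lem:module}, multiplication by $C(G/N)$ maps $J(A,G)$ into its inductive limit closure, and likewise for $I(A,G)$.

(1) Assume $(A,N)$ is strongly saturated.
Fix $F\in C_c(G,A)$, a compact neighbourhood $Z$ of the image of $\supp F$ in $G/N$, a weight $\rho$ and $\varepsilon>0$.
Since $(a|b)(ns)=(a|\alpha_s(b))(n)$, for each $s\in G$ there is $F_s\in J(A,G)$ with $\rho\|F-F_s\|<\varepsilon$ on $Ns$.
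The set where this inequality fails is compact.
So it holds on the preimage of an open neighbourhood $O_s\subset G/N$ of $Ns$.
Choose finitely many $\psi_i\in C_c(G/N)^+$, supported in sets $O_{s_i}\cap Z$, whose sum is at most $1$ and equals $1$ on the image of $\supp F$.
Then $F'=\sum_i\psi_iF_{s_i}$ lies in the closure of $J(A,G)$, and $\|\rho(F-F')\|_\infty\le\varepsilon$.
If $G$ is $\sigma$-compact, we conclude by Remark~\ref{rem:weights}.
If $N$ is compact, we take $\rho=1$ and note that $F'$ is supported in the compact preimage of $Z$.

(2) Let $T$ be a non zero representation of $A\rtimes G$ that kills $I(A,G)$, and let $T|_N$ be its restriction to $(A,N)$.
Then $\Ind(T|_N)\cong T\otimes\lambda_{G/N}$.
On elementary tensors, the coefficients of this representation are $F\mapsto\langle\xi,T(\psi F)\eta\rangle$, with $\psi$ a coefficient of $\lambda_{G/N}$.
They vanish on $I(A,G)$, so $T|_N$ kills $I(A,N)$ by Lemma~\ref{lem:sub}.
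\end{proof}

Let $N_\sigma$ be the closed subgroup generated by all the $G_y$, $y\in Y$.
It is normal.

\begin{corollary}\label{cor:global}
If $N_\sigma$ is amenable and $E^\mu_\cB$ is an equivalence bimodule for one exotic norm, then it is so for all of them.
If $N_\sigma$ is compact, this is also equivalent to each of the following: $I_\cB$ is dense; $(A,G)$ satisfies Ellwood's condition; $(A,N_\sigma)$ satisfies Ellwood's condition.
\end{corollary}
\begin{proof}
If $N_\sigma$ is amenable, the only exotic norm on $C_c(N_\sigma,A)$ is $\uni$.
So $\mu$-saturation of $(A,G)$ implies $\uni$-saturation of $(A,N_\sigma)$ by Lemma~\ref{lem:sub}, and then of $(A,G)$ by Proposition~\ref{prop:normal}.
If $N_\sigma$ is compact, Ellwood's condition for $(A,N_\sigma)$ implies strong saturation of $(A,G)$ by Proposition~\ref{prop:normal}.
Proposition~\ref{prop:transfer} and Lemmas~\ref{lem:chain} and~\ref{lem:sub} give the rest.
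\end{proof}

\section{Morita equivalence without freeness}\label{sec:main}

\subsection{General weakly proper Fell bundles}

Let $P\neq A$ be a prime ideal of $A$.
We denote by $G_P$ the closed subgroup $\{t\colon\alpha_t(P)=P\}$, and by $Y_P$ the support of the map $C_0(Y)\to M(A/P)$.
The groups $G_P\cap G_y$, $y\in Y_P$, generate a closed normal subgroup $N_P$ of $G_P$.
We abbreviate $\mu_P=\mu_{P,G_P}$.
Recall that the prime ideals of a separable C*-algebra are its primitive ideals.

The next lemma adapts the extreme point argument in de Branges' proof of the Stone--Weierstrass Theorem \cite{dB59}.

\begin{lemma}\label{lem:extreme}
Let $\rho$ be a weight such that $\rho J(A,G)$ is not dense in $C_0(G,A)$.
Then there are a prime ideal $P$ and $s\in G$ with the following property.
For every non zero $G_P$-invariant ideal $Q$ of $A/P$, the space $\rho(\,\cdot\,s)J(Q,G_P)$ is not dense in $C_0(G_P,Q)$.
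\end{lemma}
\begin{proof}
Put $C=C_0(G,A)$ and $J=J(A,G)$.
Let $\omega$ be an extreme point of the unit ball of $(\rho J)^\perp\subset C^*$, so that $\|\omega\|=1$.
Let $p\in C^{**}$ be the smallest central projection with $\omega(p\,\cdot)=\omega$.
Define non degenerate homomorphisms $i,j\colon A\to M(C)$ by $i(a)(t)=a$ and $j(a)(t)=\alpha_t(a)$, and extend them normally to maps $A^{**}\to C^{**}$.

Let $z\in A^{**}$ be a central projection, and let $q$ be $i(z)$ or $j(z)$.
Then $q$ is central, because $C=[C_0(G)i(A)]=[C_0(G)j(A)]$.
The space $\rho J$ is stable under left multiplication by $i(A)$ and right multiplication by $j(A)$.
By normality, both $\omega(q\,\cdot)$ and $\omega((1-q)\,\cdot)$ annihilate $\rho J$.
Their norms add up to $1$, so one of them is zero by extremality.
Thus $pq\in\{0,p\}$.
It follows that $p\,i(A^{**})$ and $p\,j(A^{**})$ are factors.
The kernels $P$ and $P'$ of $a\mapsto p\,i(a)$ and $a\mapsto p\,j(a)$ are therefore prime ideals of $A$.

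We have $pC_0(G)\cong C_0(Z)$ for a non empty closed set $Z\subset G$.
This algebra commutes with the factor $p\,i(A^{**})$.
So multiplication is injective on the algebraic tensor product $C_0(Z)\odot A/P$ \cite[IV 4.20]{Ta79}, which has only one C*-norm.
The same holds for $j$ and $P'$.
Hence, for $F\in C$,
\[
 pF=0\iff F(t)\in P\ \text{ for all }t\in Z\iff F(t)\in\alpha_t(P')\ \text{ for all }t\in Z .
\]
Evaluating at $t\in Z$ we get $P=\alpha_t(P')$.
Fix $s\in Z$.
Then $Z\subset G_Ps$, and $\omega$ factors through the surjection
\[
 R\colon C\to C_0(G_P,A/P),\qquad R(F)(h)=F(hs)+P .
\]

Let $Q=Q'/P$ be a non zero $G_P$-invariant ideal.
The space $R(\rho J)$ equals $\rho(\,\cdot\,s)J(A/P,G_P)$, so it contains $\rho(\,\cdot\,s)J(Q,G_P)$.
If the latter were dense in $C_0(G_P,Q)$, then $\omega$ would vanish on $C_0(G,Q')$.
An approximate unit $\{u_l\}$ of $Q'$ converges to a central projection $z\in A^{**}$.
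Since $Q'\not\subset P$ we have $p\,i(z)\ne0$, and hence $p\,i(z)=p$.
We would get $\omega(F)=\lim_l\omega(i(u_l)F)=0$ for all $F\in C$, which is absurd.
\end{proof}

For C*-norms we use the half of the Gootman--Rosenberg Theorem \cite{GR79} that does not require amenability.
It applies when $G$ is second countable and $A$ is separable.
It states that every primitive ideal of $A\rtimes G$ is contained in $\ker\Ind L$, for some primitive ideal $P$ of $A$ and some representation $L$ of $A\rtimes G_P$ whose restriction to $A$ has kernel $P$.
We can now prove our main result.

\begin{theorem}\label{thm:local}
Let $\cB$ be a weakly proper Fell bundle over $G$, with enveloping system $(A,G)$.
\begin{enumerate}
 \item If $G$ is $\sigma$-compact, the following are equivalent:
 \begin{enumerate}[(a)]
  \item $I_\cB$ is dense in $C_c(\cB)$ in the inductive limit topology.
  \item $(A/P,N_P)$ is strongly saturated for every prime ideal $P$.
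  \item For every prime ideal $P$ there is a non zero $G_P$-invariant ideal $Q$ of $A/P$ such that $(Q,G_P)$ is strongly saturated.
 \end{enumerate}
 \item Let $G$ be second countable, $B_e$ separable and $\mu$ any exotic norm.
 Then $E^\mu_\cB$ is an $\bF^\mu_\cB$--$C^*_\mu(\cB)$-equivalence bimodule if and only if $(A/P,G_P)$ is $\mu_P$-saturated for every prime ideal $P$.
 For $\mu=\uni$, this holds if and only if every $(A/P,N_P)$ is $\uni$-saturated.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:transfer} we may work with $(A,G)$.

(1) Lemma~\ref{lem:sub} shows that (a) implies (b).
Proposition~\ref{prop:normal}, applied to $(A/P,G_P)$, shows that (b) implies (c) with $Q=A/P$.
Lemma~\ref{lem:extreme} and Remark~\ref{rem:weights} show that (c) implies (a).

(2) The condition is necessary by Lemma~\ref{lem:sub}.
Suppose $(A,G)$ is not $\mu$-saturated.
Then some irreducible $\mu$-continuous representation $T$ kills $I(A,G)$.
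The algebra $A$ is separable, so there are $P$ and $L$ as in the Gootman--Rosenberg Theorem with $\ker T\subset\ker\Ind L$.
Hence $\Ind L$ is $\mu$-continuous and kills $I(A,G)$.
By Lemma~\ref{lem:sub}, $L$ is a non zero $\mu_P$-continuous representation that kills $I(A/P,G_P)$.
The last claim follows from Proposition~\ref{prop:normal}, because $\uni_P=\uni$.
\end{proof}

Condition (c) shows how little freeness is needed.

\begin{corollary}\label{cor:free}
Let $G$ be $\sigma$-compact.
Assume that for every prime ideal $P$ we have $G_P\cap G_y=\{e\}$ for all $y$ in some non empty relatively open subset of $Y_P$.
Then $I_\cB$ is dense and every $E^\mu_\cB$ is an equivalence bimodule.
If $G$ is a Lie group, possibly discrete, one such point $y\in Y_P$ for each $P$ is enough.
\end{corollary}
\begin{proof}
Regard $D=A/P$ as a $G_P$-system over $Y_P$.
Let $O\subset Y_P$ be the given open set, which we may take to be $G_P$-invariant.
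Then $Q=[D\phi(C_c(O))D]$ is a non zero invariant ideal.
By Lemma~\ref{lem:module}, the closure of $J(Q,G_P)$ contains $\psi\,(a|b)$ for all $\psi\in C_c(G_P)$ and $a,b\in\phi(C_c(O))Q$.
At each point, the values of these functions have closed span $[Q\phi(C_c(O))Q]=Q$.
So $(Q,G_P)$ is strongly saturated.

By properness, the stabilizers of points close to a point with trivial stabilizer lie in any prescribed neighbourhood of $e$.
A Lie group has no small subgroups, which gives the last claim.
\end{proof}

\begin{example}
The hypothesis holds if $\sigma$ is free, and also if $G$ acts freely on the prime ideals of $A$.
Now let $G$ be a $\sigma$-compact Lie group and $B_e$ simple, and suppose that one point $x$ in the support of $C_0(X)\to M(B_e)$ has trivial stabilizer.
Every prime ideal $P$ meets some $\alpha_t(B_e)$ trivially, and then $tx\in Y_P$.
So the corollary applies again.
\end{example}

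\begin{corollary}\label{cor:compact}
If $G$ is $\sigma$-compact and every $N_P$ is compact, the following are equivalent: $I_\cB$ is dense; every $E^\mu_\cB$ is an equivalence bimodule; some $E^\mu_\cB$ is an equivalence bimodule; every $(A/P,N_P)$ satisfies Ellwood's condition.
If $G$ is second countable, $B_e$ is separable and every $N_P$ is amenable, the second and third conditions are still equivalent.
\end{corollary}
\begin{proof}
In the compact case, each condition implies the next by Lemmas~\ref{lem:chain} and~\ref{lem:sub}, and the last is (b) of Theorem~\ref{thm:local}.
In the amenable case, $\mu$-saturation of $(A,G)$ implies $\uni$-saturation of every $(A/P,N_P)$ by Lemma~\ref{lem:sub}.
Now apply Theorem~\ref{thm:local}(2).
\end{proof}

\subsection{Kasparov proper Fell bundles}

If $\cB$ is Kasparov proper, then $\phi(C_0(Y))$ commutes with every $\alpha_t(B_e)$, so $A$ is a $C_0(Y)$-algebra.
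The group $G_y$ acts on the fibre $A(y)$.
For $x\in X$ we have $A(x)=B_e(x)$, because $B_e=[\phi(C_0(X))A]$.

\begin{theorem}
For a Kasparov proper Fell bundle $\cB$ over any LCH group, the following are equivalent:
\begin{enumerate}
 \item $I_\cB$ is dense.
 \item $E^\mu_\cB$ is an equivalence bimodule for every exotic norm $\mu$.
 \item $E^\mu_\cB$ is an equivalence bimodule for some exotic norm $\mu$.
 \item For every $x\in X$, the action of $G_x$ on $B_e(x)$ satisfies Ellwood's condition.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:transfer} and Lemmas~\ref{lem:chain} and~\ref{lem:sub}, only (4)$\Rightarrow$(1) remains.
By translation, (4) holds for $A(y)$ at every $y\in Y$.
If $P$ is prime, $M(A/P)$ has trivial centre, so $Y_P$ is a single point $y$.
Then $G_P\subset G_y$ and $A/P$ is a quotient of $A(y)$.
Thus $(A/P,G_P)$ satisfies Ellwood's condition.
So does $(A,G)$, by Lemma~\ref{lem:extreme} with $\rho=1$.

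Given $F\in C_c(G,A)$, choose $F_n\in J(A,G)$ converging uniformly to $F$.
For $f\in C_c(Y)$, the function $\phi(f)F_n\phi(f)$ lies in $J(A,G)$.
By centrality it equals $t\mapsto\phi(f\theta_t(f))F_n(t)$, so it is supported in a compact set independent of $n$.
Hence $\phi(f)F\phi(f)$ lies in the inductive limit closure of $J(A,G)$.
Now let $f$ run through an approximate unit.
\end{proof}

\subsection{Discrete groups and unit fibres of type I}

In this subsection we assume one of the following:
\begin{itemize}
 \item[(D)] $G$ is discrete.
 \item[(T)] $G$ is second countable and $B_e$ is separable and of type I.
\end{itemize}
Let $\pi$ be an irreducible representation of $A$ on $\cH$, and let $G_\pi$ be the stabilizer of its equivalence class.
Put
\[
 \tG_\pi=\{(t,W)\in G\times U(\cH)\colon W\pi(a)W^*=\pi(\alpha_t(a))\text{ for all }a\in A\},
\]
with the strong topology on $U(\cH)$, and write its elements as $h=(\dot h,W_h)$.
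This is Mackey's central extension of $G_\pi$ by $\bT$, and it is locally compact.
This is clear in case (D).
In case (T), $A$ is separable and of type I, so $G_\pi=G_{\ker\pi}$ is closed and acts continuously on $\bK(\cH)\subset\pi(A)$.
Then $\tG_\pi$ is a pull back of the circle bundle $U(\cH)\to PU(\cH)$.

The group $\tG_\pi$ acts properly on $Y$, and the stabilizer of $y$ is an extension of $G_\pi\cap G_y$ by $\bT$.
Let $S_\pi$ be the set of types of the covariant representation $(\pi\circ\phi,W)$ of $(C_0(Y),\tG_\pi)$.

\begin{definition}
An \emph{obstruction at $\pi$} is a continuous representation $v$ of $\tG_\pi$ on a non zero Fr\'echet space which avoids $S_\pi$ and satisfies $v_z=z$ for all $z\in\bT$.
\end{definition}

If $v$ is unitary and $v_z=z$ on $\bT$, then $(\pi\otimes1,W\otimes\overline v)$ defines a representation $L_{\pi,v}$ of $A\rtimes G_\pi$.

\begin{theorem}\label{thm:explicit}
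Assume (D) or (T).
\begin{enumerate}
 \item $E^\mu_\cB$ is an equivalence bimodule if and only if no irreducible representation $\pi$ has a unitary obstruction $v$ such that $\Ind L_{\pi,v}$ is $\mu$-continuous.
 In particular, $E^\uni_\cB$ is an equivalence bimodule if and only if there are no unitary obstructions.
 \item If $G$ is $\sigma$-compact, then $I_\cB$ is dense if and only if there are no obstructions at all.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\Delta$ for the modular function of $\tG_\pi$, which is lifted from $G_\pi$, and $\cH_c=\pi(\phi(C_c(Y)))\cH=\pi(A_c)\cH$.

(1) For $a,b\in A_c$ we have
\[
 L_{\pi,v}(\laa a,b\raa)=\int_{\tG_\pi}\Delta(h)^{-1/2}\,\pi(a)^*W_h\pi(b)\otimes\overline{v_h}\,dh .
\]
By Lemmas~\ref{lem:types} and~\ref{lem:sub}, $\Ind L_{\pi,v}$ kills $I(A,G)$ if and only if $v$ avoids $S_\pi$.
This proves necessity.

Conversely, suppose $(A,G)$ is not $\mu$-saturated.
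By Schur's Lemma, a representation of $A\rtimes G_\pi$ whose restriction to $A$ is a multiple of $\pi$ has the form $L_{\pi,v}$.
So it suffices to find a non zero representation of this kind whose induced representation is $\mu$-continuous and kills $I(A,G)$.

In case (T), take $P=\ker\pi$ and $L$ as in the proof of Theorem~\ref{thm:local}(2).
Restrict $L$ to the essential subspace of the invariant ideal $\bK(\cH)$ of $A/P$.
This subspace is non zero, because $L$ is faithful on $A/P$.

In case (D) we extend a pure state, as in \cite{AS94}.
The image of $A$ in $(A\rtimes_\mu G)/[I(A,G)]$ is non zero.
Extend one of its pure states to this quotient, and let $T$ be the GNS representation, with unitary part $U$.
For some irreducible $\pi$, the $\pi$-isotypic subspace $V$ of $T|_A$ is non zero.
It carries a representation $L$ of $A\rtimes G_\pi$.
The subspaces $U_tV$, $t\in G/G_\pi$, are isotypic for inequivalent representations, so they are orthogonal.
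Hence $\Ind L$ is a subrepresentation of $T$.

(2) Let $v$ be an obstruction at $\pi$ and $m\neq0$ a matrix coefficient of $v$.
For suitable $\xi,\eta\in\cH$, the continuous functional
\[
 F\mapsto\int_{\tG_\pi}\Delta(h)^{-1/2}\,\overline{m(h)}\,\langle\xi,\pi(F(\dot h))W_h\eta\rangle\,dh
\]
on $C_c(G,A)$ is non zero, because $\overline{m(h)}W_h$ depends only on $\dot h$.
It vanishes on $J(A,G)$ by Lemma~\ref{lem:types}, so $I_\cB$ is not dense.

Now assume $I_\cB$ is not dense.
It suffices to find $\pi$ and a non zero $m\in C(\tG_\pi)$ which satisfies $m(zh)=zm(h)$ and condition (1) of Lemma~\ref{lem:types}.
Indeed, by condition (2) of that lemma, all such functions form a closed subspace of the Fr\'echet space $C(\tG_\pi)$, and right translation on it is an obstruction.

In case (T), Theorem~\ref{thm:local}(1) gives $\pi$ such that $(\bK(\cH),G_\pi)$ is not strongly saturated.
Let $\omega\neq0$ be a continuous functional on $C_c(G_\pi,\bK(\cH))$ that vanishes on $J(\bK(\cH),G_\pi)$.
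For a rank one operator $k$ and $c\in C_c(\tG_\pi)$ put
\[
 \iota_k(c)(\dot h)=\int_\bT c(zh)\,kW_{zh}^*\,dz .
\]
These functions span a dense subspace, so $\nu=\omega\circ\iota_k$ is a non zero Radon measure for some $k=|\xi'\rangle\langle\eta'|$.
It satisfies $\nu(c(z\,\cdot))=z\nu(c)$.
If $c(h)=\langle\xi,W_h\eta\rangle$ with $\xi,\eta\in\cH_c$, then $\iota_k(c)=(a|b)$ for $a=|\xi\rangle\langle\xi'|$ and $b=|\eta\rangle\langle\eta'|$.
So $\nu(c)=0$, and Remark~\ref{rem:smooth} provides $m$.

In case (D), choose a weight $\rho$ such that $\rho J(A,G)$ is not dense in $C_0(G,A)$.
The sequences $(\rho(t)\alpha_t^{-1}(F(t)))_{t\in G}$, $F\in J(A,G)$, form a submodule of $\ell^2(G)\otimes A$.
Its closure $E$ is proper, because the Hilbert module norm dominates the supremum norm.
We localize $E$ at an irreducible representation, as in \cite{Pi06}.
The compact operators with range in $E$ form a proper closed right ideal of $\bK(\ell^2(G))\otimes A$, and some pure state vanishes on it \cite[2.9.5]{Di77}.
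So there is an irreducible $\pi$ such that $V=E\otimes_\pi\cH$ is a proper subspace of $\ell^2(G,\cH)$.
It is the closed span of the vectors
\[
 \big(\rho(t)\pi(\alpha_t^{-1}(a^*))\eta\big)_{t\in G},\qquad a\in A_c,\ \eta\in\cH_c,
\]
and it is invariant under $\bigoplus_t\pi\circ\alpha_t^{-1}$.

Let $(R_t)_{t\in G}$ be a non zero column of the projection onto $V^\perp$, say the one with index $s$.
Then $R_{sg}^*\pi(a)=\pi(\alpha_g(a))R_{sg}^*$ for all $g\in G$ and $a\in A$.
By Schur's Lemma, $R_{sg}=0$ for $g\notin G_\pi$, and the formula $\overline{m(h)}W_h=\rho(s\dot h)R_{s\dot h}^*$ defines a non zero function $m$ with $m(zh)=zm(h)$.
Since the column is orthogonal to $V$,
\[
 \sum_{\dot h\in G_\pi}\overline{m(h)}\,\pi(\alpha_s^{-1}(a))^*W_h\eta=0\qquad\text{for all }a\in A_c,\ \eta\in\cH_c .
\]
As $\alpha_s^{-1}(A_c)=A_c$, this is condition (1) of Lemma~\ref{lem:types}.
\end{proof}

\subsection{Sharpness of the criteria}

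Let $\sigma$ be a global proper action, so that $X=Y$, and let $S$ be a non empty set of types.
Let $(\kappa,W)=\bigoplus_{(y,\tau)\in S}\Lambda_{y,\tau}$ act on $\cH$.
Then $A=\bK(\cH)$, $\alpha=\operatorname{Ad}W$ and $\phi=\kappa$ form a weakly proper system.
We denote its semidirect product bundle by $\cB_S$.
One such bundle shows that neither hypothesis of Corollary~\ref{cor:global} can be weakened, for any global $\sigma$.

\begin{theorem}\label{thm:sharp}
Let $\sigma$ be a global proper action which is not free, and let $\cB=\cB_S$, where $S$ consists of all types $(y,\tau)$ with $\tau$ non trivial.
\begin{enumerate}
 \item $E^\uni_\cB$ is not an equivalence bimodule.
 \item $E^\red_\cB$ is an equivalence bimodule if and only if $N_\sigma$ is not amenable.
 \item $(A,G)$ satisfies Ellwood's condition if and only if $N_\sigma$ is not compact.
\end{enumerate}
\end{theorem}
\begin{proof}
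Write $N=N_\sigma$.
Since $\alpha$ is implemented by $W$, we have compatible isomorphisms $A\rtimes G\cong A\otimes C^*(G)$ and $A\rtimes_\red G\cong A\otimes C^*_\red(G)$.
So the representations of $A\rtimes G$ are the pairs $(\id\otimes1,W\otimes\overline v)$, with $v$ a unitary representation of $G$.
Such a pair is $\red$-continuous exactly when $v$ is weakly contained in $\lambda_G$.
By Lemma~\ref{lem:types}, it kills $I(A,G)$ if and only if $v$ avoids $S$, that is, $v$ is trivial on $N$.

Taking $v=1_G$ proves (1).
If $N$ is amenable, then $v=\lambda_{G/N}$ is weakly contained in $\lambda_G$.
Conversely, if a non zero $v$ is trivial on $N$ and weakly contained in $\lambda_G$, then $1_N$ is weakly contained in $\lambda_G|_N$, so $N$ is amenable.
This proves (2).

If $N$ is compact, Ellwood's condition fails by (1) and Corollary~\ref{cor:global}.
Suppose $N$ is not compact.
Let $\nu$ be a bounded measure that annihilates all the functions $c(t)=\langle\xi,W_t\eta\rangle$, $\xi,\eta\in\cH_c$, and let $\zeta\in C_c(G)$.
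By Remark~\ref{rem:smooth}, Lemma~\ref{lem:types} and the Peter--Weyl Theorem, $\nu*\zeta$ is right invariant under every $G_y$, hence under $N$.
It lies in $C_0(G)$, so it is zero.
Thus $\nu=0$, and the functions $c$ span a dense subspace of $C_0(G)$.
The space $J(A,G)$ contains $t\mapsto c(t)kW_t^*$ for every rank one operator $k$, so it is dense in $C_0(G,A)$.
\end{proof}

For instance, $\mathrm{PSL}_2(\bZ)$ is generated by the stabilizers of its action on the upper half plane.
So this action carries a bundle for which $E^\red_\cB$ is an equivalence bimodule and $E^\uni_\cB$ is not.
Our last example separates the two conclusions of Ferraro's theorem.

\begin{example}\label{exa:sl2}
Let $G=\mathrm{SL}_2(\bR)$ act on the upper half plane.
The stabilizer of $i$ consists of the rotations $k_\vartheta$, and its characters are $\chi_n(k_\vartheta)=e^{in\vartheta}$.
Let $S=\{(i,\chi_n)\colon n\neq\pm1\}$ and $\cB=\cB_S$.
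We claim that every $E^\mu_\cB$ is an equivalence bimodule, although $I_\cB$ is not dense.

Here $\tG_\pi=G\times\bT$.
By Lemma~\ref{lem:types}, the obstructions are the non zero representations of $G$ that avoid $S$.
The standard representation on $\bC^2$ is one, so $I_\cB$ is not dense by Theorem~\ref{thm:explicit}.

Suppose $v$ is a unitary obstruction.
Then $v(-1)=-1$ and $\|v(k_\vartheta)-1\|\le|\vartheta|$.
Take $\vartheta=\pi/8$ and $d=\operatorname{diag}(r,r^{-1})$.
The trace of $g=k_\vartheta\,dk_\vartheta d^{-1}$ is $2\cos^2\vartheta-(r^2+r^{-2})\sin^2\vartheta$, which is zero for some $r>1$.
For that $r$, the element $-1=g^2$ is a product of four conjugates of $k_\vartheta$.
This gives $2=\|v(-1)-1\|\le4\vartheta=\pi/2$, which is false.
So there is no unitary obstruction, and the claim follows from Theorem~\ref{thm:explicit}.
\end{example}

\end{document}
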